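\documentclass[11pt]{amsart}

\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\usepackage{microtype}
\usepackage{hyperref}
\hypersetup{colorlinks=true,linkcolor=blue,citecolor=blue,urlcolor=blue}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{thmx}{Theorem}
\renewcommand{\thethmx}{\Alph{thmx}}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}

\DeclareMathOperator{\Fix}{Fix}
\DeclareMathOperator{\rad}{rad}
\DeclareMathOperator{\diam}{diam}
\newcommand{\R}{\mathbb{R}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\CAT}{\ensuremath{\operatorname{CAT}}}
\newcommand{\UEG}{\mathrm{UEG}}
\newcommand{\bd}{\partial_\infty}
\newcommand{\eps}{\varepsilon}

\title[Elliptic gaps without random walks]
{A short proof of the fixed point theorem for $\CAT(0)$ spaces with a uniform elliptic gap}
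\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Schillewaert proved that a locally elliptic action with a uniform
elliptic gap on a complete finite-dimensional \CAT(0) space fixes a
point of the space or of its boundary, and a point of the space if the
group is finitely generated. That proof uses random walks and rests on
Izeki's theorem on actions with zero drift. We give a short
deterministic proof. A pigeonhole argument shows that the gap forces
displacements to grow sublinearly in word length, uniformly in the
basepoint. An induction on the dimension in Jung's inequality shows
that such growth forces a fixed point.
\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

When must a group of isometries, each having a fixed point, have a
common fixed point? Schillewaert \cite{Sch26} recently gave a
sufficient condition for finite-dimensional \CAT(0) spaces. Let $G$
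act isometrically on $X$. Call $g\in G$ \emph{elliptic} if its fixed
set $\Fix_X(g)$ is nonempty, and call the action \emph{locally
elliptic} if all elements are elliptic. The action has a \emph{uniform
elliptic gap} if, for some $C>0$, it satisfies the condition
$\UEG(C)$:
\begin{equation}\label{eq:ueg}
 d(x,\Fix_X(g))\leq C\,d(x,gx)
 \qquad(x\in X,\ g\in G\text{ elliptic}).
\end{equation}
Our purpose is to give a simpler proof of the main theorem of
\cite{Sch26}.

\begin{thmx}[Schillewaert]\label{thm:main}
Suppose that a group $G$ has a locally elliptic isometric action with
a uniform elliptic gap on a complete \CAT(0) space $X$ of finite
geometric dimension. Then $G$ fixes a point of $X\cup\bd X$, and it
fixes a point of $X$ if it is finitely generated.
\end{thmx}

For trees the theorem goes back to Serre \cite[I.6.5]{Ser80}, and
Norin, Osajda and Przytycki \cite{NOP22} obtained related results for
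two-dimensional complexes. The closest predecessor is the fixed point
theorem of Hou, Izeki, Ji, Karlsson and Wu for groups of bounded
exponent \cite[Theorem 1.2(2)]{HIJKW26}. The proofs in \cite{HIJKW26}
and \cite{Sch26} follow the same plan. A block interchange shows that
a random walk on the group has zero drift. Izeki's theorem
\cite[Theorem A]{Ize23}, which is proved with harmonic maps, then
provides a fixed point at infinity or an invariant flat. Each of these
two alternatives is excluded by a further argument.

We replace the drift by a worst-case growth rate. Let $S$ be a finite
symmetric generating set of $G$ containing the identity, write $|g|$
for word length, and put
\[
 f(x)=\max_{s\in S}d(x,sx).
\]
For an integer $m\geq0$, let $M(m)$ be the least nonnegative number
such that
\begin{equation}\label{eq:M}
 d(x,gx)\leq M(m)f(x)\qquad(x\in X,\ |g|\leq m).
\end{equation}
The triangle inequality gives $M(m)\leq m$. We call the action
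\emph{uniformly sublinear} if $M(m)/m\to0$. The finitely generated
case of Theorem~\ref{thm:main} is the combination of two independent
statements. The first has no dimension hypothesis, and the second has
no ellipticity hypothesis.

\begin{thmx}[Sublinear growth]\label{thm:sublinear}
A locally elliptic isometric action of a finitely generated group on a
\CAT(0) space is uniformly sublinear if it has a uniform elliptic gap.
\end{thmx}

\begin{thmx}[Fixed points from sublinear growth]\label{thm:fixed}
Let a finitely generated group $G$ act isometrically on a complete
\CAT(0) space $X$ of finite geometric dimension. If the action is
uniformly sublinear, then $G$ fixes a point of $X$. Moreover, there is
$K>0$ such that $d(x,\Fix_X(G))\leq Kf(x)$ for all $x\in X$.
\end{thmx}

Worst-case growth of displacements was studied by Breuillard and
Fujiwara \cite{BF21}, in analogy with the joint spectral radius. They
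show that sublinear growth implies a fixed point in $\R^n$, and note
that it does not in Hilbert space.

\medskip

\paragraph{Method of proof.}
If $M$ grows linearly, a word of nearly maximal displacement traces a
nearly geodesic path. By the pigeonhole principle, some $g\in G$
carries one well-aligned edge of this path to another, much later one.
By the gap, the distance to a suitable fixed point of $g$ decreases
along the first edge and increases along the second. This is
impossible, and Theorem~\ref{thm:sublinear} follows.

For Theorem~\ref{thm:fixed}, sublinearity lets us define, for a point
$v$ and any $\lambda>0$, the convex function
\[
 \varphi(z)=\max_{g\in G}\bigl(d(z,gv)-\lambda|g|\bigr).
\]
It is almost invariant when $\lambda$ is small. If the conclusion
fails, the near-minimizers of $\varphi$ give, in an ultralimit, an
invariant convex set $Z$ without a fixed point. The orbit points that
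realize the maximum lie in directions perpendicular to $Z$. Hence $Z$
has smaller dimension, and induction applies.

No probability or harmonic maps are used, and invariant flats and
fixed points at infinity do not arise in the finitely generated case.
Apart from textbook \CAT(0) geometry, that case uses only Jung's
inequality (Theorem~\ref{thm:jung}). The passage to arbitrary groups
is the same as in \cite{Sch26}, by the filtering theorem of Caprace
and Lytchak (Theorem~\ref{thm:filtering}).

Several of the ideas have earlier sources. Recurrence along a geodesic
was used by Swenson \cite{Swe99} to find elements of infinite order in
\CAT(0) groups. The passage from almost additive distances to
proximity to a geodesic is that of Karlsson and Margulis \cite{KM99}.
The function $\varphi$ is an additive analogue of the norms of Rota
and Strang \cite{RS60}. The choice of $v$ is Shalom's selection
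argument \cite[Lemma 6.3]{Sha00}, which is also used in \cite{Sch26}.
Lowering the dimension in an ultralimit is a strategy of
\cite[Section 2.1]{HIJKW26}, where it is done by splitting off a line.
Jung's inequality was used to control convex functions in \cite{CL10}.

\section{Background}\label{sec:background}

\subsection{Convexity and circumcenters}

Let $X$ be a \CAT(0) space, let $u\in[x,z]$, and write $D=d(x,z)$ and
$d(x,u)=\tau D$ with $\tau\in[0,1]$. Comparison with a Euclidean
triangle gives
\begin{equation}\label{eq:cat}
 d(w,u)^2\leq(1-\tau)\,d(w,x)^2+\tau\,d(w,z)^2-\tau(1-\tau)D^2
 \qquad(w\in X).
\end{equation}
Both halves of the proof use the following consequence.

\begin{lemma}[Moving towards a point]\label{lem:move}
If $u\in[x,z]$ and $t=d(x,u)$, then
\[
 d(w,u)^2\leq d(w,x)^2+t^2-2t\bigl(d(x,z)-d(w,z)\bigr)
 \qquad(w\in X).
\]
\end{lemma}
\begin{proof}
Put $b=D-d(w,z)$, so that $|b|\leq d(w,x)$. Since $t=\tau D$, the
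right side of \eqref{eq:cat} equals
$(1-\tau)d(w,x)^2+\tau b^2+t^2-2tb$.
\end{proof}

Now let $X$ be complete. A nonempty bounded set $A$ lies in a unique
closed ball of least radius $\rad(A)$, whose center $c$ is the
\emph{circumcenter} of $A$. Consequently a group of isometries with a
bounded orbit fixes a point \cite[II.2.7--II.2.8]{BH99}. If $A$ lies
in a closed convex set $Z$, then so does $c$, because the projection
to $Z$ is $1$-Lipschitz. Thus $\rad(A)$ is the same in $Z$ and in $X$.
For finite $A$ we have
\begin{equation}\label{eq:center}
 \max_{a\in A}d(q,a)^2\geq\rad(A)^2+d(q,c)^2\qquad(q\in X).
\end{equation}
Indeed, call the left side $F(q)$. Applying \eqref{eq:cat} on $[c,q]$
gives $F(c)\leq(1-\tau)F(c)+\tau F(q)-\tau(1-\tau)d(q,c)^2$. Subtract
$F(c)$, divide by $\tau$, and let $\tau\downarrow0$.

\subsection{Dimension and ultralimits}\label{sec:ultra}

The geometric dimension of a \CAT(0) space is the supremum of the
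covering dimensions of its compact subsets \cite{Kle99}. For an
integer $n\geq0$, say that a complete \CAT(0) space satisfies $(J_n)$
if every nonempty finite subset $A$ has
\[
 \rad(A)^2\leq\frac{n}{2(n+1)}\diam(A)^2.
\]
Only a point satisfies $(J_0)$. We quote two results of Caprace and
Lytchak. The first extends work of Lang and Schroeder \cite{LS97}.

\begin{theorem}[Jung's inequality {\cite[Theorem 1.3]{CL10}}]
\label{thm:jung}
A complete \CAT(0) space of geometric dimension at most $n$, where
$n\geq1$, satisfies $(J_n)$.
\end{theorem}

\begin{theorem}[{\cite[Theorem 1.1 and Section 2.1]{CL10}}]
\label{thm:filtering}
Let $(X_\alpha)$ be a family of nonempty closed convex subsets of a
complete \CAT(0) space of finite geometric dimension, such that the
intersection of any two members contains a member. Then
$\bigcap_\alpha X_\alpha$ or $\bigcap_\alpha\bd X_\alpha$ is nonempty.
\end{theorem}

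Fix a nonprincipal ultrafilter $\omega$ on $\N$. Given pointed
complete \CAT(0) spaces $(X_k,x_k)$, the ultralimit
$Y=\lim_\omega(X_k,x_k)$ consists of the classes $[z_k]$ of sequences
with $d(z_k,x_k)$ bounded, and
$d([z_k],[w_k])=\lim_\omega d(z_k,w_k)$. It is a complete \CAT(0)
space \cite[I.5.53 and II.3.10]{BH99}. By uniqueness of geodesics, its
segments are limits of segments. If every $X_k$ satisfies $(J_n)$,
then so does $Y$: represent a finite set by finite sets $A_k\subseteq
X_k$ and take the limit of their circumcenters.

If $G=\langle S\rangle$ acts isometrically on each $X_k$ and $f(x_k)$
is bounded, then $g[z_k]=[gz_k]$ defines an isometric action on $Y$.
Since $S$ is finite, $f([z_k])=\lim_\omega f(z_k)$. Hence, if
\eqref{eq:M} holds in all $X_k$ with the same function $M$, it holds
in $Y$ and in every invariant subset of $Y$. Note also that
\eqref{eq:ueg}, \eqref{eq:M} and $(J_n)$ are unaffected by rescaling
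the metric.

\section{The pigeonhole argument}\label{sec:pigeonhole}

\begin{proof}[Proof of Theorem~\ref{thm:sublinear}]
Let the action satisfy $\UEG(C)$. The function $M$ is subadditive,
because $d(x,gg'x)\leq d(x,gx)+d(x,g'x)$. Therefore $M(m)/m$ converges
to $\ell=\inf_{m\geq1}M(m)/m$. Suppose that $\ell>0$. Fix
$\eps\in(0,1)$ with $4\sqrt\eps<1/(2C)$, then fix $k\geq1$ with
$M(k)\leq(1+\eps)\ell k$, and let $T$ be the finite set
$\{g\in G:|g|\leq k\}$. Below, $N$ is a large integer. All error terms
refer to $N\to\infty$ and are uniform in the indices $i,j$.

\smallskip
\emph{Step 1: a nearly geodesic path.}
As $M(kN)\geq\ell kN$, there are $x_0\in X$ and
$t_0,\dots,t_{N-1}\in T$ with
\[
 d(x_0,t_0\cdots t_{N-1}x_0)>(N-1)\,\ell kf(x_0).
\]
In particular $f(x_0)>0$. Rescale the metric so that
$\ell kf(x_0)=1$. Put $g_i=t_0\cdots t_{i-1}$ and $x_i=g_ix_0$ for
$0\leq i\leq N$. Then
\[
 d(x_0,x_N)>N-1,\qquad d(x_i,x_{i+1})\leq1+\eps,\qquad
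 d(x_i,x_j)\leq\frac{M(k|i-j|)}{\ell k}\leq|i-j|+o(N).
\]
For $i\leq j$ we have
$N-1<d(x_0,x_i)+d(x_i,x_j)+d(x_j,x_N)$. Bounding the first and last
terms from above gives the matching lower bound for $d(x_i,x_j)$, so
\begin{equation}\label{eq:straight}
 d(x_i,x_j)=|i-j|+o(N).
\end{equation}

\smallskip
\emph{Step 2: a repeated edge.}
For $0\leq i<N$ put
\[
 \alpha_i=d(x_i,x_N)-d(x_{i+1},x_N),\qquad
 \beta_i=d(x_{i+1},x_0)-d(x_i,x_0).
\]
Both numbers are at most $1+\eps$, and
$\sum_i(\alpha_i+\beta_i)=2d(x_0,x_N)>2N-2$. Call $i$ \emph{good} if
$\alpha_i,\beta_i\geq1-5\eps$. Every other index has
$\alpha_i+\beta_i<2-4\eps$. If at most half of the indices were good,
the sum would be at most $(2-\eps)N$, which is impossible for large
$N$. Thus at least $N/(2|T|)$ good indices have the same letter $t_i$.
Let $i$ and $j$ be the first and the last of them. Then
\[
 h:=j-i\geq\frac N{2|T|}-1,
\]
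so $h$ is comparable to $N$. The element $g=g_jg_i^{-1}$ satisfies
$gx_i=x_j$ and, since $t_i=t_j$, also $gx_{i+1}=x_{j+1}$. By local
ellipticity and the gap, $g$ has a fixed point $p$ with
$d(p,x_i)\leq Cd(x_i,x_j)+1$. We have
\begin{equation}\label{eq:equal}
 d(p,x_i)=d(p,x_j),\qquad d(p,x_{i+1})=d(p,x_{j+1}),
\end{equation}
and all four distances are at most $Ch+o(N)$.

\smallskip
\emph{Step 3: distances to the fixed point.}
Let $(x,x',y,z)$ be either of the quadruples
\[
 (x_i,\,x_{i+1},\,x_j,\,x_N),\qquad
 (x_{j+1},\,x_j,\,x_{i+1},\,x_0).
\]
We claim that $d(p,x')<d(p,x)$ for large $N$. In both cases
$d(x,x')\leq1+\eps$ and $d(x,z)-d(x',z)\geq1-5\eps$. By
\eqref{eq:straight}, both $d(x,y)$ and $L:=d(x,z)-d(y,z)$ equal
$h+o(N)$. By \eqref{eq:equal}, $R:=d(p,x)=d(p,y)\leq Ch+o(N)$.

Let $\gamma$ be the unit-speed geodesic from $x$ to $z$.
Lemma~\ref{lem:move}, with $t=1$ and with $t=L$, gives
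\begin{align*}
 d(x',\gamma(1))^2&\leq(1+\eps)^2+1-2(1-5\eps)\leq16\eps,\\
 d(y,\gamma(L))^2&\leq d(x,y)^2-L^2=o(N^2).
\end{align*}
The second line shows that $d(p,\gamma(L))\leq R+o(N)$. Now apply
\eqref{eq:cat} on $[x,\gamma(L)]$ with $\tau=1/L$. As $R=O(N)$ and $L$
is comparable to $N$, we obtain
\[
 d(p,\gamma(1))^2
 \leq\Bigl(1-\frac1L\Bigr)R^2+\frac{(R+o(N))^2}{L}-(L-1)
 =R^2-h+o(N).
\]
Hence $d(p,\gamma(1))\leq R-(h-o(N))/(2R)\leq R-1/(2C)+o(1)$, and
\[
 d(p,x')\leq R-\frac1{2C}+4\sqrt\eps+o(1)<R.
\]
This proves the claim. Together with \eqref{eq:equal}, its two cases
give the contradiction
\[
 d(p,x_{i+1})<d(p,x_i)=d(p,x_j)<d(p,x_{j+1})=d(p,x_{i+1}).\qedhere
\]
\end{proof}

\section{The local-to-global fixed-point theorem}\label{sec:proof}

We prove Theorem~\ref{thm:fixed} by induction on the index $n$ in
$(J_n)$. The first lemma lowers this index for a convex set that has a
perpendicular direction at each of its points. Its model is the
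construction of a regular simplex over one of its faces.

\begin{lemma}[Dimension reduction]\label{lem:drop}
Let $Y$ be a complete \CAT(0) space satisfying $(J_n)$, where
$n\geq1$, and let $Z\subseteq Y$ be nonempty, closed and convex.
Suppose that for all $c\in Z$ and $t>0$ there is $u\in Y$ with
\begin{equation}\label{eq:perp}
 d(c,u)=t,\qquad d(z,u)^2\leq d(z,c)^2+t^2\quad(z\in Z).
\end{equation}
Then $Z$ satisfies $(J_{n-1})$.
\end{lemma}
\begin{proof}
Let $A\subseteq Z$ be finite, with diameter $D>0$, circumcenter
$c\in Z$ and radius $r$. By $(J_n)$ we have $r<D/\sqrt2$, so
$t:=\sqrt{D^2-r^2}>D/\sqrt2$. For $u$ as in \eqref{eq:perp}, the set
$A\cup\{u\}$ still has diameter $D$. Let $q$ and $\rho$ be its
circumcenter and radius. Then $\rho<D/\sqrt2<t$ and
$d(q,c)\geq t-\rho>0$. By \eqref{eq:center},
$\rho^2\geq r^2+(t-\rho)^2$, that is, $D^2\leq2t\rho$. Applying
$(J_n)$ to $A\cup\{u\}$, we find
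\[
 D^4\leq4t^2\rho^2\leq\frac{2n}{n+1}\,t^2D^2,
 \qquad\text{so}\qquad
 r^2=D^2-t^2\leq\frac{n-1}{2n}D^2.\qedhere
\]
\end{proof}

For $R>0$, call a point $v$ \emph{$R$-stable} if $f(v)>0$ and
$f\geq f(v)/2$ on the closed ball of radius $Rf(v)$ about $v$. In the
next lemma we nearly minimize $\varphi+\eps f$ rather than $\varphi$.
The extra term will keep fixed points out of the limiting convex set.

\begin{lemma}[An almost invariant convex function]\label{lem:function}
Let $G=\langle S\rangle$ have a uniformly sublinear isometric action
on a \CAT(0) space $X$, with $R$-stable points for every $R>0$. Let
$0<\eps\leq1$. After rescaling the metric, there are a point $x$ with
$f(x)=1$ and a convex $1$-Lipschitz function $\varphi\colon X\to\R$
such that, for all $g\in G$ and $z\in X$:
\begin{enumerate}
\item[(a)] $\varphi(gz)\leq\varphi(z)+2\eps^2|g|$;
\item[(b)] $\varphi(z)-\varphi(x)\geq\eps(1-f(z))-2\eps^2$;
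\item[(c)] $d(x,gx)\leq2\varphi(x)+2\eps^2|g|$.
\end{enumerate}
Moreover, for each $c\in X$ there is $y\in X$ such that
\begin{enumerate}
\item[(d)] $d(c,y)\geq\varphi(c)$, and
$d(z,y)-d(c,y)\leq\varphi(z)-\varphi(c)$ for all $z\in X$.
\end{enumerate}
\end{lemma}
\begin{proof}
Since $M(m)-\eps^2m\to-\infty$, the number
$B=\max_{m\geq0}(M(m)-\eps^2m)\geq0$ is finite. Take a $(B+2)$-stable
point $v$, put $\lambda=\eps^2f(v)$, and define
\[
 \varphi(z)=\max_{g\in G}\bigl(d(z,gv)-\lambda|g|\bigr).
\]
The term indexed by $g$ is at most $d(z,v)+(M(|g|)-\eps^2|g|)f(v)$.
So the maximum is attained, and $\varphi(v)\leq Bf(v)$. As a maximum
of convex $1$-Lipschitz functions, $\varphi$ is convex and
$1$-Lipschitz. Taking $g=1$ shows that $\varphi(z)\geq d(z,v)\geq0$.
We may therefore choose $x$ with
\begin{equation}\label{eq:min}
 \varphi(x)+\eps f(x)\leq\varphi(z)+\eps f(z)+\lambda\qquad(z\in X).
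\end{equation}
For $z=v$ this gives $d(x,v)\leq\varphi(x)\leq(B+2)f(v)$, and
stability yields $f(x)\geq f(v)/2>0$. Divide the metric, and with it
$f$, $\lambda$ and $\varphi$, by $f(x)$. Now $f(x)=1$ and
$\lambda\leq2\eps^2$.

Property (a) follows from
$d(gz,g'v)-\lambda|g'|\leq
d(z,g^{-1}g'v)-\lambda|g^{-1}g'|+\lambda|g|$ for $g'\in G$, and (b)
follows from \eqref{eq:min}. For (c), note that
$d(x,gx)\leq d(x,gv)+d(v,x)\leq2\varphi(x)+\lambda|g|$. For (d), take
$y=gv$ where $g$ attains the maximum defining $\varphi(c)$. Then
$d(c,y)=\varphi(c)+\lambda|g|$, whereas
$d(z,y)\leq\varphi(z)+\lambda|g|$ for every $z$.
\end{proof}

\begin{proposition}\label{prop:induction}
Let $G=\langle S\rangle$ have a uniformly sublinear isometric action
on a complete \CAT(0) space $X$ satisfying $(J_n)$ for some $n\geq0$.
Then $G$ has a fixed point, and there is $K>0$ such that
$d(x,\Fix_X(G))\leq Kf(x)$ for all $x\in X$.
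\end{proposition}
\begin{proof}
If $n=0$, then $X$ is a point. Let $n\geq1$, and assume the
proposition for $n-1$.

Suppose first that, for some $R>0$, no point is $R$-stable. Then each
$x\in X$ has a successor $x'$ with $d(x,x')\leq Rf(x)$ and
$f(x')\leq f(x)/2$; if $f(x)=0$, take $x'=x$. Iterating gives a Cauchy
sequence. Its limit lies within $2Rf(x)$ of $x$ and is a zero of the
continuous function $f$, hence a fixed point. So $K=2R$ works. It
remains to derive a contradiction if $R$-stable points exist for every
$R$.

\smallskip
\emph{Step 1: an invariant convex set without a fixed point.}
For each $k\geq1$, Lemma~\ref{lem:function} with $\eps=1/k$ gives a
rescaled copy $X_k$ of $X$, a point $x_k$ and a function $\varphi_k$.
Let $Y=\lim_\omega(X_k,x_k)$ and $x=[x_k]$. By
Section~\ref{sec:ultra}, $Y$ satisfies $(J_n)$ and carries a uniformly
sublinear action of $G$. The formula
\[
 \Phi([z_k])=\lim_\omega\bigl(\varphi_k(z_k)-\varphi_k(x_k)\bigr)
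\]
defines a $1$-Lipschitz function on $Y$. Let $Z_0$ be the set of
points of $Y$ that have some representative $(z_k)$ with
\begin{equation}\label{eq:Z}
 \lim_\omega k\bigl(\varphi_k(z_k)-\varphi_k(x_k)\bigr)\leq0,
\end{equation}
the limit being taken in $[-\infty,\infty]$. The set $Z_0$ contains
$x$. It is convex because each $\varphi_k$ is convex, and it is
$G$-invariant by (a). If $(z_k)$ satisfies \eqref{eq:Z} and $z=[z_k]$,
then (b) shows that the limit in \eqref{eq:Z} is at least $1-f(z)$.
Thus $f(z)\geq1$. Also this limit is finite, so $\Phi(z)=0$. The
closure $Z$ of $Z_0$ is therefore a nonempty closed convex invariant
set with
\begin{equation}\label{eq:onZ}
 f\geq1\quad\text{and}\quad\Phi=0\qquad\text{on }Z.
\end{equation}
In particular, $G$ has no fixed point in $Z$.

\smallskip
\emph{Step 2: perpendicular directions.}
As $Z$ is a complete \CAT(0) space without a $G$-fixed point, the
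orbit $Gx$ is unbounded. By (c),
$d(x,gx)\leq2\lim_\omega\varphi_k(x_k)$ for all $g$, so
$\lim_\omega\varphi_k(x_k)=\infty$.

Let $c=[c_k]\in Z$ and $t>0$, and let $y_k\in X_k$ be the point that
(d) associates with $c_k$. Then
$d(c_k,y_k)\geq\varphi_k(x_k)-d(c_k,x_k)$, which exceeds $t$ for
$\omega$-almost all $k$. For these $k$, let $u_k\in[c_k,y_k]$ be at
distance $t$ from $c_k$; for the others, put $u_k=c_k$. The point
$u=[u_k]$ satisfies $d(c,u)=t$. For $z=[z_k]\in Z$,
Lemma~\ref{lem:move} and (d) give
\[
 d(z_k,u_k)^2\leq d(z_k,c_k)^2+t^2
   +2t\bigl(\varphi_k(z_k)-\varphi_k(c_k)\bigr)
\]
for $\omega$-almost all $k$. The last bracket tends to
$\Phi(z)-\Phi(c)$, which is zero by \eqref{eq:onZ}. Hence
\eqref{eq:perp} holds, and $Z$ satisfies $(J_{n-1})$ by
Lemma~\ref{lem:drop}. The action on $Z$ is uniformly sublinear, so by
induction it has a fixed point. This contradicts Step 1.
\end{proof}

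\begin{proof}[Proof of Theorem~\ref{thm:fixed}]
Combine Theorem~\ref{thm:jung} with Proposition~\ref{prop:induction}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
If $G$ is finitely generated, Theorems~\ref{thm:sublinear} and
\ref{thm:fixed} give a fixed point in $X$.

In general, the hypotheses pass to subgroups. So for each finite
$F\subseteq G$, the closed convex set $X_F=\Fix_X(\langle F\rangle)$
is nonempty. Since $X_F\cap X_{F'}=X_{F\cup F'}$,
Theorem~\ref{thm:filtering} applies. A point of $\bigcap_FX_F$ is
fixed by $G$. A point of $\bigcap_F\bd X_F$ is also fixed by $G$,
since for each $g\in G$ it is represented by a ray in $\Fix_X(g)$.
\end{proof}

We also obtain a proof without random walks of
\cite[Theorem 1.2(2)]{HIJKW26}.

\begin{corollary}[Hou--Izeki--Ji--Karlsson--Wu]\label{cor:exponent}
Every isometric action of a finitely generated group of finite
exponent on a complete \CAT(0) space of finite geometric dimension has
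a fixed point.
\end{corollary}
\begin{proof}
Let $N$ be the exponent. The circumcenter $p$ of the finite orbit
$\langle g\rangle x$ is fixed by $g$, and
$d(x,p)\leq\diam(\langle g\rangle x)\leq N\,d(x,gx)$. Thus the action
is locally elliptic and satisfies $\UEG(N)$, and
Theorem~\ref{thm:main} applies.
\end{proof}

\end{document}
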